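\documentclass[letterpaper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\NW}{\mathrm{NW}_n}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\toindis}{\stackrel{d}{\longrightarrow}}

\begin{document}

\title[Distances in the Newman--Watts model]{Typical distances in the weighted
Newman--Watts model:\\ a short proof by hiding the cycle}
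\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Add Erd\H{o}s--R\'enyi shortcuts to a cycle of length $n$ and give all edges
independent exponential weights. Komj\'athy and Vadon found the limit law of the
distance between two uniform vertices, centred by $\frac1\la\log n$. We give a
short proof of their theorem. We regard the cycle as a uniformly random
Hamilton cycle and look at an edge only when it has been completely explored.
With Poisson shortcuts, half the distance is then exactly the lifetime of a
Markov process with five coordinates and an explicit killing rate. One
first moment estimate compares this process with a branching process, and no
Poisson approximation of collisions is needed. The same argument yields the
epidemic curve.
\end{abstract}

\maketitle

\section{The model and main results}

\subsection{The Newman--Watts model}

Newman and Watts \cite{NW} proposed their model as a variant of the small world
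of Watts and Strogatz \cite{WS} in which edges are added to a ring instead of
being rewired. Fix $\rho>0$ and start from a cycle on $[n]=\{1,\dots,n\}$.
Every pair of vertices that are not neighbours on the cycle receives a
\emph{shortcut} with probability $\rho/n$, independently of the other pairs.
Each edge $e$, of either kind, then gets an independent $\Exp(1)$ weight $X_e$.
We call this weighted graph $\NW(\rho)$, and write $\CP_n(v,w)$ for the least
total weight of a path from $v$ to $w$.

\subsection{Main results}

Let $\la$ be the positive root of $x^2+(1-\rho)x-2\rho$, so that
\begin{equation}\label{eq:lambda}
 \rho(\la+2)=\la(\la+1),\qquad\text{and in particular }\rho<\la .
\end{equation}
Put $\pi_R=2/(\la+2)$ and $c=\log(1-\pi_R^2/2)-\log(\la(\la+1))$. Let $W$ be the
martingale limit of the two-type branching process in Section~\ref{ss:bp}.
Our aim is to prove the following result, which is \cite[Theorem 1.1]{KV}.

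\begin{theorem}[Typical distances]\label{thm:main}
For every $\rho>0$ and independent uniform vertices $U,V$ of $\NW(\rho)$,
\[
 \CP_n(U,V)-\frac1\la\log n\toindis-\frac1\la\big(\log (W^UW^V)+\Lambda+c\big),
\]
where $W^U,W^V,\Lambda$ are independent, $W^U$ and $W^V$ have the law of $W$,
and $\Lambda$ is standard Gumbel.
\end{theorem}

Since $\P(\Lambda<y)=\exp(-\e^{-y})$, the theorem says that for all $x\in\R$,
\begin{equation}\label{eq:goal}
 \P\Big(\CP_n(U,V)>\frac1\la\log n+x\Big)\longrightarrow
 \E\exp\big(-W^UW^V\e^{\la x+c}\big).
\end{equation}

Running the proof with several targets also gives \cite[Theorem 1.3]{KV}. Let
$I_n(t,U)$ be the proportion of vertices within distance $t$ of $U$, that is,
the proportion infected at time $t$ by an epidemic with source $U$ and
transmission times $X_e$.

\begin{theorem}[Epidemic curve]\label{thm:ec}
Let $M(\vartheta)=\E\,\e^{-\vartheta W}$. For every $x\in\R$,
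\[
 I_n\Big(\frac1\la\log n+x,\,U\Big)\toindis 1-M\big(W^U\e^{\la x+c}\big).
\]
\end{theorem}

\begin{remark}
Apart from elementary facts on Poisson and Markov processes, the only result we
quote is the classical limit theorem that defines $W$
(Theorem~\ref{thm:AN}). We do not treat the central limit theorem for the
hopcount, which is also proved in \cite{KV}.
\end{remark}

\subsection{Related literature, comparison and context}

\emph{The original proof.} To our knowledge, the only earlier proof of
Theorem~\ref{thm:main} is that of Komj\'athy and Vadon \cite{KV}. They give each
particle of the branching process a position on the cycle. Particles whose
position is already taken are removed with their descendants, and the loss is
controlled by a decomposition of ancestral lines and a law of the iterated
logarithm. Five kinds of repeated positions are then estimated. Finally,
collisions between the two explorations are approximated by four asymptotically
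independent Poisson processes, over whose points the path weight is minimised.
We use the same branching process, but none of these steps. Our particles have
no positions, and the collision analysis is replaced by the exact formula
\eqref{eq:exact}.

\emph{Other approaches to distances.} Barbour and Reinert \cite{BR01,BR06}
studied small worlds without random weights. Their method places the explored
intervals on the ring, counts overlaps by the Stein--Chen method, and discards
spurious overlaps by following ancestors. On the Erd\H{o}s--R\'enyi graph one
can instead count paths, by the method of moments \cite{DSS} or by the
Stein--Chen method \cite{MM}. Those two papers allow general weights, whereas
we rely on the lack of memory of the exponential law.

\emph{Ideas that we borrow.} Growing two clusters simultaneously and integrating
the rate at which they meet is the method of Bhamidi and van der Hofstad
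\cite{BH} for the complete graph; see Dey and Kim \cite{DK} for a recent
extension. Revealing the far end of an edge only when its exponential clock
rings is standard for the configuration model \cite{BHH,DKLP}. The mean-field
equations of Newman, Moore and Watts \cite{NMW}, reviewed in
\cite[Section 2]{BR01}, already follow the number of explored intervals and
contain a term for their merging. Obtaining an epidemic curve from distances to
more than one random target goes back at least to \cite{BR13,BHK}. What we add
is that the cycle itself can be revealed in this delayed way, and that the
unrevealed part stays exactly uniform.

\subsection{Structure of the paper}

In Section~\ref{s:exploration} we derive the killed Markov process and couple it
to the branching process. In Section~\ref{s:connection} we integrate the killing
rate and deduce Theorem~\ref{thm:main}. Section~\ref{s:ec} contains the proof of
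Theorem~\ref{thm:ec}. Throughout, $n$ is large.

\section{Exploration process}\label{s:exploration}

\subsection{Two fluids on a weighted graph}

Take a finite connected multigraph with independent continuous positive weights,
its distance $\CP$, and two distinct vertices $U,V$. View each edge $e$ as a
pipe of length $X_e$, and let two fluids spread at unit speed from $U$ and from
$V$. They meet at time
\[
 T=\tfrac12\,\CP(U,V).
\]
At a time $t<T$, a vertex $v$ is \emph{wet of type} $i\in\{U,V\}$ if
$\CP(i,v)\le t$, and its \emph{age} is then $a_v=t-\CP(i,v)$. All other vertices
are \emph{dry} and have $a_v=0$. An edge $e$ between $v$ and $w$ is \emph{full}
if $X_e\le a_v+a_w$.

Almost surely, edges become full one at a time, and the fluids meet in the
interior of an edge. A dry vertex becomes wet when an edge joining it to a wet
vertex becomes full. The time $T$ is the first time at which an edge between wet
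vertices of different types becomes full.

\subsection{Exploration with a hidden cycle}

We first work with a slightly different graph $\NW^*(\rho)$, with distance
$\CP^*_n$. It has the same weighted cycle, but \emph{every} pair of distinct
vertices carries an independent $\Poi(\rho/n)$ number of shortcuts with
independent $\Exp(1)$ weights. Thus the weights of the shortcuts on a given pair
form a Poisson process of intensity $(\rho/n)\e^{-y}\,\rd y$ on $(0,\infty)$.
We return to $\NW(\rho)$ in Lemma~\ref{lem:poisson}.

Orient the cycle and rename the vertices by a uniform permutation. The cycle
becomes a uniform oriented Hamilton cycle $\sigma$ on $[n]$, independent of $U$,
$V$ and the shortcuts. Condition on $U$ and $V$, assume $U\ne V$, and start the
fluids. We do not look at $\sigma$. We only keep a \emph{record} of the full
edges: their endpoints, whether they are shortcuts or oriented cycle edges, and
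when they became full. The record determines all types and ages.

Before time $T$, the full cycle edges partition $[n]$ into oriented paths. Each
path is either a single dry vertex or an \emph{arc}, consisting of one or more
wet vertices of the same type. Two arcs may be adjacent on $\sigma$, as long as
the edge between them is not full. For $i\in\{U,V\}$ put
\[
 K_i=\#\{\text{arcs of type }i\},\qquad
 S_i=\sum_{v\text{ of type }i}\e^{-a_v},\qquad
 D=\#\{\text{dry vertices}\},
\]
and let $m=K_U+K_V+D-1$, so that there are $m+1$ paths.

\begin{proposition}[Exact dynamics]\label{prop:chain}
The process $\xi=(K_U,S_U,K_V,S_V,D)$, killed at time $T$, is Markov and starts
from $(1,1,1,1,n-2)$. Between jumps, $S_i'=-S_i$. For each $i\in\{U,V\}$ it has
the following jumps.
\[
\begin{array}{llcl}
 &\text{event}&\text{change in }(K_i,S_i,D)&\text{rate}\\[3pt]
 \mathrm{(a)}&\text{a shortcut wets a vertex}&(1,1,-1)&\rho S_i\,D/n\\[2pt]
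 \mathrm{(b)}&\text{a cycle edge wets a vertex}&(0,1,-1)&2K_i\,D/m\\[2pt]
 \mathrm{(c)}&\text{two arcs merge}&(-1,0,0)&2K_i\,(K_i-1)/m
\end{array}
\]
It is killed at rate
\begin{equation}\label{eq:h}
 h(\xi)=\frac{4K_UK_V}{m}+\frac{2\rho S_US_V}{n}.
\end{equation}
\end{proposition}

\begin{proof}
First suppose that we know $\sigma$ as well as the record. Consider a pair
$\{v,w\}$ of which $j\in\{0,1,2\}$ members are wet. All we know about the
unrecorded edges on this pair is that their weights exceed $a_v+a_w$, and this
threshold increases at speed $j$. By lack of memory, an unrecorded cycle edge on
the pair becomes full at rate $j$. By the independence property of Poisson
processes, a shortcut on the pair becomes full at rate
$j(\rho/n)\e^{-a_v-a_w}$.

The shortcut rates do not involve $\sigma$. Summing them over pairs made of a
vertex of type $i$ and a dry vertex gives (a). Summing them over pairs made of
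one vertex of each type gives the second term of \eqref{eq:h}. Shortcuts between
vertices of the same type do not change $\xi$.

The rates of the cycle edges add up to $2(K_U+K_V)$, because every arc has two
ends. This sum does not involve $\sigma$ either. Now, given $\sigma$, the
probability density of a record up to a time $t<T$ is the product of the rates
of the recorded events, multiplied by
$\exp(-\int_0^t\text{total rate})$. It is therefore the same for all $\sigma$
that contain the recorded cycle edges, and it is zero for all other $\sigma$.
By Bayes' formula, given the record, $\sigma$ is uniform among the cycles
containing the recorded cycle edges.

These cycles correspond to the cyclic orderings of the $m+1$ paths. Hence, for
any ordered pair of distinct paths, the last vertex of the first is followed on
$\sigma$ by the first vertex of the second with conditional probability $1/m$.
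There are $2K_iD$ ordered pairs made of an arc of type $i$ and a dry vertex,
each with $j=1$. There are $K_i(K_i-1)$ ordered pairs of arcs of type $i$, and
$2K_UK_V$ ordered pairs of arcs of different types, each with $j=2$. Averaging
over $\sigma$ gives (b), (c) and the first term of \eqref{eq:h}. All these rates
depend on the record only through $\xi$, so the process is Markov.
\end{proof}

From now on $\xi$ denotes the process with the same decay and the same jumps
(a)--(c), but \emph{without killing}. It is defined for all times and satisfies
$K_i\ge1$ and $0\le D\le m\le n$. Killing at rate $h$ means killing when
$\int h$ exceeds an independent $\Exp(1)$ variable. So
Proposition~\ref{prop:chain} gives, for all $t\ge0$,
\begin{equation}\label{eq:exact}
 \P\big(\CP_n^*(U,V)>2t\;\big|\;U\neq V\big)
 =\E\exp\Big(-\int_0^t h(\xi(s))\,\rd s\Big).
\end{equation}

\subsection{The two-type branching process}\label{ss:bp}

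This is the process of \cite[Section 2.3]{KV}. Particles are red or blue and
have independent $\Exp(1)$ lifetimes. At its death a particle is replaced by
$\Poi(\rho)$ blue children, together with one red child if it is red and two red
children if it is blue. We start from one blue particle, which dies at time $0$.
Let $\mathbf A(t)=(A_R(t),A_B(t))$ count the living particles of each colour.
The generator of the mean semigroup is
\[
 Q=\begin{pmatrix}0&\rho\\2&\rho-1\end{pmatrix},
\]
with largest eigenvalue $\la$ and left eigenvector
$\boldsymbol\pi=(\pi_R,1-\pi_R)$. Let $\mathbf u$ be the right eigenvector with
$\boldsymbol\pi\mathbf u=1$. The process is irreducible and supercritical, has
finite offspring variances, and cannot die out. The limit theorem for multi-type
Markov branching processes therefore reads as follows.

\begin{theorem}[{\cite[Chapter V.7]{AN}}]\label{thm:AN}
Almost surely, the martingale $\e^{-\la t}\mathbf A(t)\mathbf u$ has a limit
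$W\in(0,\infty)$, and $\e^{-\la t}\mathbf A(t)\to W\boldsymbol\pi$.
\end{theorem}

We observe only the deaths and their colours. Let $\bar N(t)$ be the number of
deaths in $[0,t]$, let $\bar K(t)$ be the number of blue ones, and put
$\bar S(t)=\int_{[0,t]}\e^{-(t-s)}\,\rd\bar N(s)$.

A blue death adds two living red particles and a red death leaves their number
unchanged, so $A_R=2\bar K$. The blue children of a given particle die at the
points of a Poisson process of intensity $\rho\e^{-a}\,\rd a$, where $a$ is the
time since its own death. Hence, given the past deaths, blue deaths occur at
rate $\rho\bar S$ and red deaths at rate $2\bar K$. In other words,
$(\bar K,\bar S)$ starts from $(1,1)$, satisfies $\bar S'=-\bar S$ between jumps,
and
\begin{equation}\label{eq:bprates}
 \text{jumps by }(1,1)\text{ at rate }\rho\bar S,\qquad
 \text{jumps by }(0,1)\text{ at rate }2\bar K .
\end{equation}

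\begin{lemma}\label{lem:lln}
Almost surely, as $t\to\infty$,
\[
 \e^{-\la t}\big(\bar N(t),\bar K(t),\bar S(t)\big)\longrightarrow
 \Big(\frac W\la,\ \frac W{\la+2},\ \frac W{\la+1}\Big).
\]
\end{lemma}

\begin{proof}
Each living particle dies at rate one. So $\bar N(t)-1$ is a unit rate Poisson
process evaluated at $\int_0^t(A_R+A_B)\,\rd s\sim W\e^{\la t}/\la$, and the
strong law gives the first limit. The second follows from $\bar K=A_R/2$. The
third follows from the first, since
$\bar S(t)=\bar N(t)-\int_0^t\e^{-(t-s)}\bar N(s)\,\rd s$.
\end{proof}

\subsection{Coupling and the error term}

Take two independent copies of the branching process, indexed by $i\in\{U,V\}$
and not depending on $n$, with limits $W^U$ and $W^V$. From here on
$\bar N=\bar N_U+\bar N_V$. We construct $\xi$ by letting it jump only at
deaths, using independent coins and the values just before the death.
\begin{itemize}
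\item At a blue death in copy $i$, perform (a) with probability
 $\dfrac{S_i}{\bar S_i}\cdot\dfrac Dn$.
\item At a red death in copy $i$, perform either (b), with probability
 $\dfrac{K_i}{\bar K_i}\cdot\dfrac Dm$, or (c), with probability
 $\dfrac{K_i}{\bar K_i}\cdot\dfrac{K_i-1}m$.
\end{itemize}
Otherwise $\xi$ does not jump. The inequalities
\begin{equation}\label{eq:dom}
 K_i\le\bar K_i,\qquad S_i\le\bar S_i,\qquad n-D\le\bar N
\end{equation}
hold at time $0$ and are preserved by the decay and by every jump. Together with
$D+K_i-1\le m$, they show that the rule above is a valid choice of
probabilities. By \eqref{eq:bprates}, $\xi$ has the required rates.

Put $\ve=n^{-1/3}\le\frac12$ and $\tau=\inf\{t:\bar N(t)>\ve n\}$. By
\eqref{eq:dom}, before time $\tau$ we have
\begin{equation}\label{eq:small}
 (1-\ve)n\le D\le m\le n\qquad\text{and}\qquad K_i/m\le2\ve .
\end{equation}
We measure the gap between the two processes by means of
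\[
 Y=\sum_{i}(2K_i+\la S_i)\qquad\text{and}\qquad
 \bar Y=\sum_i(2\bar K_i+\la\bar S_i)\ \ge\ Y .
\]

\begin{lemma}\label{lem:gap}
With $C=(\la+4)\bar Y(0)$, for all $t\ge0$,
\[
 \E\big[(\bar Y(t)-Y(t))\,\mathbf 1_{\{t<\tau\}}\big]\le C\ve\,t\,\e^{\la t}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:bprates} and \eqref{eq:lambda}, the drift of $\bar Y$ is
\[
 \sum_i\big[(\la+2)\rho\bar S_i+2\la\bar K_i-\la\bar S_i\big]=\la\bar Y .
\]
By \eqref{eq:small} and \eqref{eq:lambda}, the drift of $Y$ before time $\tau$ is
\begin{align*}
 &\sum_i\Big[(\la+2)\rho S_i\frac Dn+2\la K_i\frac Dm
        -4K_i\frac{K_i-1}m-\la S_i\Big]\\
 &\qquad\ge\ \la Y-\ve\sum_i\big[\la(\la+1)S_i+(2\la+8)K_i\big]
 \ \ge\ \la Y-(\la+4)\ve\bar Y .
\end{align*}
Stop everything at $\tau$, so that all quantities are bounded. Then
$\e^{-\la t}\bar Y(t)$ is a martingale. The nonnegative process
$\e^{-\la t}(\bar Y(t)-Y(t))$ starts from $0$ and has drift at most $(\la+4)\ve$
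times this martingale. By Dynkin's formula, its expectation at time
$t\wedge\tau$ is at most $(\la+4)\ve\,t\,\bar Y(0)$.
\end{proof}

\section{Connection process}\label{s:connection}

\subsection{The integrated meeting rate}

Fix $x\in\R$ and let $t_n=\frac12\big(\frac1\la\log n+x\big)$, so that
$\e^{2\la t_n}=n\e^{\la x}$.

\begin{proposition}\label{prop:rate}
As $n\to\infty$,
\[
 \int_0^{t_n}h(\xi(s))\,\rd s\longrightarrow W^UW^V\e^{\la x+c}
 \qquad\text{in probability.}
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:lln}, $Z=\sup_{s\ge0}\e^{-\la s}\bar N(s)$ is almost surely
finite. Since $\bar N(t_n)\le Z\e^{\la x/2}\sqrt n$ and $\ve n=n^{2/3}$, we have
$\P(\tau>t_n)\to1$. Put
\[
 \Phi=2K_UK_V+\rho S_US_V,\qquad
 \bar\Phi=2\bar K_U\bar K_V+\rho\bar S_U\bar S_V .
\]
Before time $\tau$, \eqref{eq:h} and \eqref{eq:small} give
$(1-\ve)h\le2\Phi/n\le h$. It therefore suffices to prove the claim with
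$2\Phi/n$ in place of $h$.

Consider $\bar\Phi$ first. By Lemma~\ref{lem:lln} and \eqref{eq:lambda}, almost
surely,
\[
 \frac{\e^{-2\la s}\bar\Phi(s)}{W^UW^V}\longrightarrow
 \frac2{(\la+2)^2}+\frac\rho{(\la+1)^2}
 =\frac{\la^2+4\la+2}{(\la+1)(\la+2)^2}=\la\e^{c}.
\]
Integrating, we get $\frac2n\int_0^{t_n}\bar\Phi\,\rd s\to W^UW^V\e^{\la x+c}$
almost surely.

It remains to compare $\Phi$ with $\bar\Phi$. We use \eqref{eq:dom}, the bounds
$\bar K_i,\bar S_i\le\bar N$ and $\rho<\la$, and the inequality
$\bar a\bar b-ab\le(\bar a-a)\bar b+\bar a(\bar b-b)$ for $a\le\bar a$ and
$b\le\bar b$. They give $0\le\bar\Phi-\Phi\le\bar N(\bar Y-Y)$, and hence
\[
 0\le\frac1n\int_0^{t_n\wedge\tau}(\bar\Phi-\Phi)\,\rd s
 \le Z\cdot\frac1n\int_0^{t_n\wedge\tau}\e^{\la s}(\bar Y-Y)\,\rd s .
\]
By Lemma~\ref{lem:gap}, the factor multiplying $Z$ has expectation at most
$C\ve t_n\e^{\la x}/(2\la)$, which tends to $0$. So the right-hand side tends to
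$0$ in probability.
\end{proof}

\subsection{From Poisson shortcuts to the original model}

\begin{lemma}\label{lem:poisson}
For all $t\ge0$,
\[
 \big|\P(\CP_n(U,V)>2t)-\P(\CP^*_n(U,V)>2t)\big|
 \le2\rho(\rho+2)\,\P(\CP_n^*(U,V)\le t).
\]
\end{lemma}

\begin{proof}
Build both graphs on the same weighted cycle, and couple their shortcuts
independently for different pairs. Call a pair \emph{bad} if its weighted
shortcuts differ in the two graphs. The Bernoulli$(p)$ and $\Poi(p)$ laws are
within $p^2$ in total variation. So we can arrange that a pair is bad with
probability at most $\rho/n$ if it consists of neighbours on the cycle, and at
most $(\rho/n)^2$ otherwise. For each $v$, then,
\[
 \sum_{w\ne v}\P(\{v,w\}\text{ is bad})\le\rho(\rho+2)/n .
\]

Suppose that exactly one of the graphs has a path from $U$ to $V$ of weight at
most $2t$. This path uses a shortcut on a bad pair. Its part before the first
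such shortcut and its part after the last one lie in both graphs, and one of the
two parts has weight at most $t$. Hence there are $i\in\{U,V\}$ and an ordered
pair $(v,w)$ such that
\begin{enumerate}
\item[(i)] $\{v,w\}$ is bad, and
\item[(ii)] $\NW^*(\rho)$ has a path from $i$ to $v$ of weight at most $t$ that
uses no shortcut on $\{v,w\}$.
\end{enumerate}
For fixed $i,v,w$ these two events are independent, and (ii) has probability at
most $\P(\CP^*_n(U,v)\le t)$. Sum over $i$, $w$ and $v$, and use
$\frac1n\sum_v\P(\CP_n^*(U,v)\le t)=\P(\CP_n^*(U,V)\le t)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We have $\P(U=V)=1/n$. So \eqref{eq:exact}, Proposition~\ref{prop:rate} and
bounded convergence show that \eqref{eq:goal} holds for $\CP_n^*$, for every
$x\in\R$. In particular $\CP_n^*(U,V)-\frac1\la\log n$ is tight, and therefore
$\P(\CP_n^*(U,V)\le t_n)\to0$. Lemma~\ref{lem:poisson} with $t=t_n$ now gives
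\eqref{eq:goal} for $\CP_n$. \qed

\section{Epidemic curve}\label{s:ec}

\begin{proof}[Proof of Theorem \ref{thm:ec}]
Fix $k\ge1$, and let $V_1,\dots,V_k$ be uniform vertices, independent of each
other, of $U$ and of the graph. Conditioning on the graph and on $U$ gives
\[
 \E\big[(1-I_n(2t_n,U))^k\big]=\P\Big(\min_{l\le k}\CP_n(U,V_l)>2t_n\Big).
\]
We compute the right-hand side by starting the second fluid from all of
$V_1,\dots,V_k$. The $k+1$ sources are distinct with probability $1-O(1/n)$.

Proposition~\ref{prop:chain} and \eqref{eq:exact} hold with the same proofs, the
initial state being $(1,1,k,k,n-k-1)$. In the coupling, copy $V$ now starts from
$k$ blue particles. It is the sum of $k$ independent copies of the branching
process, so Lemma~\ref{lem:lln} holds for it with limit $W_1+\dots+W_k$, where
the $W_l$ are independent copies of $W$. The proofs of Lemma~\ref{lem:gap} and
Proposition~\ref{prop:rate} are unchanged. In Lemma~\ref{lem:poisson} the union
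bound runs over $k+1$ sources, so the error is at most
$(k+1)\rho(\rho+2)\,\P(\CP_n^*(U,V_1)\le t_n)$, which tends to $0$. Hence
\[
 \E\big[(1-I_n(2t_n,U))^k\big]\longrightarrow
 \E\exp\big(-W^U(W_1+\dots+W_k)\e^{\la x+c}\big)
 =\E\big[M(W^U\e^{\la x+c})^k\big].
\]
For random variables with values in $[0,1]$, convergence of all moments implies
convergence in distribution.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AN}
K.~B. Athreya and P.~E. Ney.
\newblock {\em Branching Processes}.
\newblock Springer, 1972.

\bibitem{BR01}
A.~D. Barbour and G.~Reinert.
\newblock Small worlds.
\newblock {\em Random Structures Algorithms}, 19:54--74, 2001.

\bibitem{BR06}
A.~D. Barbour and G.~Reinert.
\newblock Discrete small world networks.
\newblock {\em Electron. J. Probab.}, 11:1234--1283, 2006.

\bibitem{BR13}
A.~D. Barbour and G.~Reinert.
\newblock Asymptotic behaviour of gossip processes and small world networks.
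\newblock {\em Adv. in Appl. Probab.}, 45, 2013. arXiv:1202.5895.

\bibitem{BH}
S.~Bhamidi and R.~van der Hofstad.
\newblock Weak disorder asymptotics in the stochastic mean-field model of
distance.
\newblock {\em Ann. Appl. Probab.}, 22:29--69, 2012.

\bibitem{BHH}
S.~Bhamidi, R.~van der Hofstad, and G.~Hooghiemstra.
\newblock First passage percolation on random graphs with finite mean degrees.
\newblock {\em Ann. Appl. Probab.}, 20:1907--1965, 2010.

\bibitem{BHK}
S.~Bhamidi, R.~van der Hofstad, and J.~Komj\'athy.
\newblock The front of the epidemic spread and first passage percolation.
\newblock {\em J. Appl. Probab.}, 51A:101--121, 2014.

\bibitem{DSS}
F.~Daly, M.~Schulte, and S.~Shneer.
\newblock First passage percolation on Erd\H{o}s--R\'enyi graphs with general
weights.
\newblock arXiv:2308.12149, 2023.

\bibitem{DK}
P.~S. Dey and D.~Kim.
\newblock Mean-field fluctuations for first-passage percolation with symmetric
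kernels.
\newblock arXiv:2611.17234, 2026.

\bibitem{DKLP}
J.~Ding, J.~H. Kim, E.~Lubetzky, and Y.~Peres.
\newblock Diameters in supercritical random graphs via first passage
percolation.
\newblock {\em Combin. Probab. Comput.}, 19, 2010. arXiv:0906.1840.

\bibitem{KV}
J.~Komj\'athy and V.~Vadon.
\newblock First passage percolation on the Newman--Watts small world model.
\newblock {\em J. Stat. Phys.}, 162:959--993, 2016.
\newblock Numbering refers to arXiv:1506.07693.

\bibitem{MM}
H.~Ma and P.~Maillard.
\newblock Minimum-weight path in a sparse Erd\H{o}s--R\'enyi graph with signed
weights.
\newblock arXiv:2511.22454, 2025.

\bibitem{NMW}
M.~E.~J. Newman, C.~Moore, and D.~J. Watts.
\newblock Mean-field solution of the small-world network model.
\newblock {\em Phys. Rev. Lett.}, 84:3201--3204, 2000.

\bibitem{NW}
M.~E.~J. Newman and D.~J. Watts.
\newblock Renormalization group analysis of the small-world network model.
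\newblock {\em Phys. Lett. A}, 263:341--346, 1999.

\bibitem{WS}
D.~J. Watts and S.~H. Strogatz.
\newblock Collective dynamics of `small-world' networks.
\newblock {\em Nature}, 393:440--442, 1998.

\end{thebibliography}

\end{document}
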